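# Virtual Trisections and a Hopf Triplet That Detects Exotic 4-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a non-degenerate triplet of non-semisimple Hopf algebras, in a rigid symmetric monoidal category, whose trisection invariant determines every closed oriented smooth 4-manifold up to Gluck twists. In particular, the invariant determines the diffeomorphism type of the blow-up, and it separates infinitely many smooth structures on the K3 surface. The main step recovers a 4-manifold, up to Gluck twists, from a trisection diagram whose surface has been forgotten. Our category is not that of vector spaces, and its scalars form a ring rather than a field.

## 1. Introduction

A quantum invariant evaluates a diagram of a manifold in an algebraic structure whose axioms imitate the moves on diagrams. Information can be lost in two ways. The axioms may identify diagrams of different manifolds, or there may be too few examples to separate the diagrams that the axioms keep apart.

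In dimension three, Kuperberg [K1] assigned an invariant to each involutory Hopf algebra, using Heegaard diagrams. He also determined the first kind of loss: a formal expression in the structure tensors determines a 3-manifold up to an explicit equivalence.

In dimension four, the question is whether such invariants see smooth structures. Reutter [R] showed that semisimple oriented TQFTs do not. Höhn [H] has found a state sum that separates a non-orientable exotic pair. Skein lasagna modules separate exotic pairs with boundary [RW], and closed examples have been announced (see the account in [V]).

### 1.1. Trisection invariants

Chaidez, Cotler and Cui [CCC1] carried Kuperberg's construction over to the trisection diagrams of Gay and Kirby [GK]. The input is a *Hopf triplet*, which consists of three Hopf algebras with compatible pairings. The output is a 4-manifold invariant provided that the triplet is *non-degenerate*, meaning that the three stabilization diagrams have invertible values.

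In [CCC2] they extended the construction to non-semisimple Hopf algebras, with the aim of detecting exotic pairs. They asked whether a non-degenerate, non-semisimple triplet exists. Mochida [Mo] proved that in their setting of finite-dimensional vector spaces there is none.

This leaves open whether the failure is caused by vector spaces or by the axioms themselves. There is a good reason to suspect the axioms. The tensor network of a trisection diagram records only the order and signs of the crossings along each curve. It forgets the surface, and so the axioms permit many moves that have no evident meaning for the 4-manifold. We show that these moves lose almost nothing.

### 1.2. Topological input

A *surface diagram* is a closed oriented surface with three systems of curves. Two diagrams are *virtually equivalent* if they are related by isotopies, handle slides, and the addition or removal of tubes that miss the curves. A tube may be added in one place, used for slides, and then a quite different tube removed. The intermediate diagrams need not be trisection diagrams.

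Write $X\approx X'$ if $X'$ is obtained from $X$, up to diffeomorphism, by finitely many Gluck twists along embedded 2-spheres with trivial normal bundle.

**Theorem 1.1.** *If trisection diagrams of $X$ and $X'$ are virtually equivalent, then $X\approx X'$.*

There is no restriction on the fundamental group.

### 1.3. Algebraic input

The definition of a Hopf triplet makes sense in any symmetric monoidal category $\mathcal C$, and the invariant then takes values in $\operatorname{End}_{\mathcal C}(\mathbf 1)$. Kashaev and Virelizier [KV] treat Kuperberg's invariant in this generality. The counterpart of finite-dimensionality is rigidity, the existence of duals. A Hopf algebra is called semisimple if it satisfies Maschke's criterion.

### 1.4. Main results

**Theorem 1.2.** *Let $k$ be a field. There are a commutative $k$-algebra $R$, a rigid $R$-linear symmetric monoidal category $\mathcal U$ with $\operatorname{End}(\mathbf 1)=R$, and a non-degenerate involutory Hopf triplet $\mathcal H$ in $\mathcal U$, with the following properties.*

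1. *None of the three Hopf algebras is semisimple.*
2. *If $X$ and $X'$ are closed 4-manifolds with $\tau_{\mathcal H}(X)=\tau_{\mathcal H}(X')$, then $X\approx X'$.*

**Corollary 1.3.** *The invariant $\tau_{\mathcal H}(X)$ determines $X\#\mathbb{CP}^2$ and $X\#\overline{\mathbb{CP}}^2$ up to diffeomorphism. It takes distinct values on infinitely many smooth 4-manifolds homeomorphic to the K3 surface.*

**Corollary 1.4.** *There is a non-degenerate Hopf triplet $\mathcal H'$ in a rigid symmetric monoidal category such that $\tau_{\mathcal H'}(X)=\tau_{\mathcal H'}(X')$ if and only if $X\#n\overline{\mathbb{CP}}^2\cong X'\#n\overline{\mathbb{CP}}^2$ for some $n$.*

To our knowledge, these are the first Hopf triplets whose invariants distinguish homeomorphic 4-manifolds. They show that a no-go theorem for trisection invariants cannot follow from the Hopf axioms and duality alone.

**Remark 1.5 (Limitations).** The category $\mathcal U$ is built from diagrams, and we do not obtain a finite state sum. We treat only closed 4-manifolds. We do not know whether the Gluck twists in Theorems 1.1 and 1.2 can be dispensed with.

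**Remark 1.6 (Earlier work).** Theorem 1.2 is a four-dimensional counterpart of Kuperberg's result in [K1]. Theorem 1.1 is modelled on his uniqueness theorem for virtual links [K2], in the surface formulation of [CKS]. Our proof uses a diamond lemma in the style of [HM], and $\mathcal U$ is obtained by the universal construction of [BHMV]. Group trisections [AGK] and the braided Hopf algebra of Bobtcheva and Piergallini [BP] also encode four-dimensional topology algebraically. They retain the embedding of the diagram, through a surface group or a braiding. A Hopf triplet has neither.

**Outline.** Section 2 covers Hopf triplets, and Section 3 covers virtual diagrams. In Section 4 we construct the triplet and deduce Theorem 1.2 from Theorem 1.1. Theorem 1.1 is proved in Section 5, and the corollaries in Section 6.

**Conventions.** Manifolds are smooth, compact and oriented, and diffeomorphisms preserve orientation. All 4-manifolds are connected. Homology has rational coefficients. A *multicurve* is a finite disjoint union of simple closed curves in a surface; its components may be parallel or inessential. The empty connected sum of copies of $S^1\times S^2$ is $S^3$.

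## 2. Hopf Triplets

Fix a symmetric monoidal category. Formulas in Sweedler notation, with $\Delta x=x_1\otimes x_2$, are shorthand for equalities of morphisms.

### 2.1. Hopf algebras

A Hopf algebra $(H,M,\eta,\Delta,\epsilon,S)$ is *involutory* if $S^2=\mathrm{id}$. A *cointegral* $\Lambda\colon\mathbf 1\to H$ and an *integral* $\lambda\colon H\to\mathbf 1$ are morphisms satisfying
$$x\Lambda=\epsilon(x)\Lambda=\Lambda x,\qquad \lambda(x_1)x_2=\lambda(x)1=x_1\lambda(x_2).$$
A cointegral is *symmetric* if $S\Lambda=\Lambda$ and $\Lambda_1\otimes\Lambda_2=\Lambda_2\otimes\Lambda_1$. We call $H$ *semisimple* if it has a cointegral with $\epsilon(\Lambda)=1$.

The following lemma is standard (cf. [K1]).

**Lemma 2.1.** *Suppose that $H$ is involutory, $\Lambda$ is a symmetric cointegral, and $\lambda$ is an integral with $\lambda S=\lambda$. If $t=\lambda(\Lambda)$ is invertible, then $H$ is its own dual, and every cointegral is a scalar multiple of $\Lambda$.*

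*Proof.* Since $S=S^{-1}$, we have $S(x_2)x_1=\epsilon(x)1$. Therefore
$$\Lambda_1\otimes S(x)\Lambda_2=x_1\Lambda_1\otimes S(x_3)x_2\Lambda_2=x\Lambda_1\otimes\Lambda_2 .$$
It follows that
$$\lambda(x\Lambda_1)S(\Lambda_2)=tx=\Lambda_1\lambda(S(\Lambda_2)x).$$
These are the duality identities for the pairing $\lambda(xy)$ and the copairing $t^{-1}\Lambda_1\otimes S\Lambda_2$. If $\Lambda'$ is a cointegral, the first identity with $x=\Lambda'$ gives $t\Lambda'=\lambda(\Lambda')\Lambda$. ∎

### 2.2. Triplets

**Definition 2.2.** An *involutory Hopf triplet* consists of involutory Hopf algebras $H_\alpha,H_\beta,H_\kappa$ with symmetric cointegrals $\Lambda_\alpha,\Lambda_\beta,\Lambda_\kappa$, and pairings $H_\mu\otimes H_\nu\to\mathbf 1$ for $\mu\nu\in\{\alpha\beta,\beta\kappa,\kappa\alpha\}$. Each pairing satisfies
$$\langle xy,u\rangle=\langle x,u_1\rangle\langle y,u_2\rangle,\quad \langle x,uv\rangle=\langle x_2,u\rangle\langle x_1,v\rangle,\quad \langle 1,u\rangle=\epsilon(u),\quad\langle x,1\rangle=\epsilon(x).\tag{2.1}$$
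For $x,y,z$ in $H_\alpha,H_\beta,H_\kappa$ respectively, we also require the *triangle identity*
$$\langle x_2,y_1\rangle\langle y_2,z_1\rangle\langle z_2,x_1\rangle=\langle x_1,y_2\rangle\langle y_1,z_2\rangle\langle z_1,x_2\rangle.\tag{2.2}$$

This is the definition of [CCC1], with the choice of cointegrals included. It is also the involutory case of the definition in [CCC2].

## 3. Trisections and Virtual Diagrams

### 3.1. Surface diagramsA *surface diagram* $D=(\Sigma;\alpha,\beta,\kappa)$ is a closed connected surface with three multicurves, pairwise transverse and without triple points. We call $\alpha,\beta,\kappa$ the *colors*.

A *trisection diagram* is a surface diagram in which each pair of colors is a Heegaard diagram of a connected sum of copies of $S^1\times S^2$. Let $k_1,k_2,k_3$ be the numbers of copies for $\alpha\beta,\beta\kappa,\kappa\alpha$. Such a diagram determines a closed 4-manifold.

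Every closed 4-manifold has a trisection diagram. Any two diagrams of it are related by diffeomorphisms, isotopies, handle slides, and connected sums with three genus one diagrams $T_1^{\rm st},T_2^{\rm st},T_3^{\rm st}$ of $S^4$ [GK, MSZ]. In $T_i^{\rm st}$, two of the curves are parallel and the third meets each of them once. Summing with $T_i^{\rm st}$ raises $k_i$ by one and fixes the other two indices.

**Definition 3.1.** To *add a tube* to a surface diagram is to remove two disks that miss the curves and glue in an annulus. *Virtual equivalence* is the equivalence relation generated by diffeomorphisms, isotopies of each color, handle slides within each color, and adding tubes.

### 3.2. Gauss diagrams

Orient the curves of $D$. For $\mu\nu\in\{\alpha\beta,\beta\kappa,\kappa\alpha\}$, a crossing of a $\mu$-curve and a $\nu$-curve is positive if their tangents, in that order, form a positive basis.

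The *Gauss diagram* of $D$ consists of the curves as abstract colored circles, together with the signed pairs of points at which they cross. We identify Gauss diagrams that differ by reversing one circle and changing the signs of its crossings.

A Gauss diagram $G$ determines a ribbon surface $N(G)$, the neighborhood of the curves. Filling in $\partial N(G)$ so as to obtain a closed connected surface *realizes* $G$. Two fillings become diffeomorphic relative to the boundary after adding tubes, since both can be made connected and of the same genus. So each Gauss diagram determines one virtual equivalence class.

The following moves on Gauss diagrams preserve this class.

- *Isotopies across faces.* If a circle of $\partial N(G)$ is a bigon, or a triangle with all three colors, we may fill it with a disk and perform a two-point or three-point move. Similarly, two curves that cobound an annulus of faces may be isotoped past each other.
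- *Handle slides.* Any circle may be slid over any other circle of its color, at any chosen points and sides. A tube provides the arc for the slide.

Disjoint union of Gauss diagrams corresponds to connected sum of surface diagrams. It respects virtual equivalence, because any move can be broken into steps that avoid a suitable summing disk. Thus the virtual classes form a commutative monoid $\mathcal V$. We write $[D]$ for the class of $D$, and put $t_i=[T_i^{\rm st}]$.

### 3.3. The trisection invariant

Let $\mathcal H$ be an involutory Hopf triplet. The *bracket* $\langle D\rangle_{\mathcal H}\in\operatorname{End}(\mathbf 1)$ is defined as in [CCC1]. To each curve, assign the iterated coproduct of the cointegral of its color, with one output for each crossing, in order. At each crossing, pair the two outputs, first applying $S$ to one of them if the crossing is negative.

The triplet is *non-degenerate* if the three scalars $\langle T_i^{\rm st}\rangle_{\mathcal H}$ are invertible. For a trisection diagram $T$ of $X$, we then set, following [CCC2],
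$$\tau_{\mathcal H}(X)=\langle T\rangle_{\mathcal H}\prod_{i=1}^3\langle T_i^{\rm st}\rangle_{\mathcal H}^{-k_i}.\tag{3.1}$$
For the triplets constructed below, the bracket is a multiplicative function on $\mathcal V$. It follows directly that (3.1) does not depend on $T$, and that $\tau_{\mathcal H}$ is multiplicative under connected sum.

## 4. Construction of the Triplet

We show that every multiplicative invariant of virtual diagrams which is invertible on the $t_i$ is a bracket.

**Proposition 4.1.** *Let $R$ be a commutative ring, and let $\phi\colon\mathcal V\to(R,\cdot)$ be a monoid homomorphism with each $\phi(t_i)$ invertible. Then there is a rigid $R$-linear symmetric monoidal category with $\operatorname{End}(\mathbf 1)=R$, and a non-degenerate involutory Hopf triplet $\mathcal H$ in it, such that*
$$\langle D\rangle_{\mathcal H}=\phi([D])\quad\text{for all }D.$$
*Every cointegral of $H_\mu$ is a scalar multiple of $\Lambda_\mu$.*

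### 4.1. Networks

Let $\mathcal N$ be the free symmetric monoidal category on three objects $H_\mu$, the symbols $M,\eta,\Delta,\epsilon,S,\Lambda$ in each color, and three pairing symbols. No relations are imposed. Its morphisms are string diagrams without directed cycles, which we call *networks*. A network is *closed* if it has no inputs or outputs.

**Definition 4.2.** Fix a closed network. A *strand* of a wire $w$ is a directed path from a $\Lambda$-vertex to $w$. Its sign is $(-1)^n$, where $n$ is the number of $S$-vertices on the path. The strands of each wire are ordered recursively.

- The output of $\Lambda$ has one strand, and the output of $\eta$ has none.
- The output of $M$ lists the strands of the first input, followed by those of the second.
- Each output of $\Delta$ has the order of the input.
- The output of $S$ has the reverse of the order of the input.

A *crossing* is a pair of strands, one from each input of a pairing vertex. Its sign is the product of their signs.

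Each strand $s$ has a *route*, which is a sequence of crossings. It is defined by backward recursion, according to the vertex that the wire of $s$ enters.

- At $\epsilon$, the route is empty.
- At $M$, it is the route of the extension of $s$. At $S$, it is the reverse of that route.
- At $\Delta$, it is the route of the first extension of $s$, followed by that of the second.
- At a pairing, it consists of the crossings containing $s$. A strand of the second input meets those of the first input in order. A strand of the first input meets those of the second in reverse order.

The *Gauss diagram of the network* has one circle for each $\Lambda$-vertex, along which the crossings occur in the order of the route of its output.

This definition has a simple picture. A wire is a band in which its strands run side by side, listed from right to left. The product places two bands next to each other. The coproduct sends a band along two routes in turn, and the antipode sends it along a route backwards. A pairing is a positive planar crossing of two bands. A cointegral closes up the route of a single strand.

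The strands of a wire stay adjacent in all later wires. So its band is crossed by a sequence of arcs of the other colors, each of which meets all of its strands consecutively.

For a closed network $f$, let $\operatorname{ev}(f)\in R$ be the value of $\phi$ on its Gauss diagram. Extend $\operatorname{ev}$ to $R$-linear combinations. Call a linear combination $f\colon A\to B$ *negligible* if
$$\operatorname{ev}\big(b\circ(f\otimes\mathrm{id}_C)\circ a\big)=0$$
for all $C$ and all networks $a\colon\mathbf 1\to A\otimes C$ and $b\colon B\otimes C\to\mathbf 1$. The negligible morphisms form a tensor ideal. Let $\mathcal U$ be the quotient of the $R$-linearization of $\mathcal N$ by this ideal.

Since $\operatorname{ev}$ is multiplicative, each closed network $f$ equals $\operatorname{ev}(f)\,\mathrm{id}_{\mathbf 1}$ in $\mathcal U$. Hence $\operatorname{End}_{\mathcal U}(\mathbf 1)=R$.

### 4.2. Proof of Proposition 4.1

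To prove an identity between two networks in $\mathcal U$, it suffices to show that substituting one for the other inside any closed network preserves the virtual class.

**Step 1: Identities that preserve the Gauss diagram.** The bialgebra axioms, the identity $S^2=\mathrm{id}$ and the identities (2.1) change neither the crossings nor their order along any circle. This is immediate from Definition 4.2. The identity $\Lambda_1\otimes\Lambda_2=\Lambda_2\otimes\Lambda_1$ moves the starting point on a circle, and $S\Lambda=\Lambda$ reverses a circle.

**Step 2: The antipode.** In $S(x_1)x_2$, the band of $x$ runs backwards along the route of the output and then returns alongside itself. Its strands form nested fingers. Two-point moves retract them, innermost first, and the result is the diagram of $\epsilon(x)1$. The same argument applies to $x_1S(x_2)$.

**Step 3: The cointegral.** In $x\Lambda$ and $\Lambda x$, the circle of $\Lambda$ follows the route of the output exactly once. Each strand of $x$ makes a detour parallel to this entire circle. None of these strands belongs to the circle of $\Lambda$, because the network has no directed cycles. So each detour is a handle slide over that circle. Undoing the slides, nearest strand first, gives the diagram of $\epsilon(x)\Lambda$.

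**Step 4: The triangle identity.** The left side of (2.2) describes three bands running counterclockwise around a triangle, in the order $\alpha,\beta,\kappa$. The right side is obtained by moving one band across the opposite vertex. This is a sequence of three-point moves.

Thus the generators form an involutory Hopf triplet $\mathcal H$. The network defining $\langle D\rangle_{\mathcal H}$ has the Gauss diagram of $D$. Hence $\langle D\rangle_{\mathcal H}=\phi([D])$, and $\mathcal H$ is non-degenerate.

**Step 5: Integrals and duals.** Define
$$\lambda_\alpha(x)=\langle x_1,\Lambda_\beta\rangle\langle\Lambda_\kappa,x_2\rangle .$$
Here the band of $x$ is crossed consecutively by a $\beta$-circle and a $\kappa$-circle that meet nothing else. These two circles cobound an annulus of faces, so an isotopy exchanges their order along the band. Reversing both circles as well, we obtain $\lambda_\alpha S=\lambda_\alpha$.

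In $\lambda_\alpha(x_1)x_2$, the band passes through the two circles and then follows the route of the output. Let $y$ be the first arc that crosses the band on this route. Exchange the two circles if necessary, so that the one adjacent to $y$ has the color of $y$. Slide $y$ over it in such a way that $y$ crosses the band and immediately returns. Two-point moves then remove these crossings.

Repeating this clears the whole route, and gives $\lambda_\alpha(x_1)x_2=\lambda_\alpha(x)1$. The identity $x_1\lambda_\alpha(x_2)=\lambda_\alpha(x)1$ is proved in the same way. So $\lambda_\alpha$ is an integral.

The Gauss diagram of $\lambda_\alpha(\Lambda_\alpha)$ is that of a stabilization diagram, so this scalar is invertible. Lemma 2.1 now applies to $H_\alpha$, and by cyclic symmetry to $H_\beta$ and $H_\kappa$. Every object of $\mathcal U$ is a tensor product of these, so $\mathcal U$ is rigid. ∎

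### 4.3. Proof of Theorem 1.2, assuming Theorem 1.1

Let $\mathcal M$ be the monoid obtained from $\mathcal V$ by inverting $t_1,t_2,t_3$. Apply Proposition 4.1 to the natural map from $\mathcal V$ to the monoid algebra $R=k[\mathcal M]$.

For (1), let $n_\mu(D)$ be the dimension of the space of formal rational combinations of $\mu$-curves that have zero intersection number with every curve of $D$. This number is additive, depends only on $[D]$, and vanishes on each $t_i$. So $[D]\mapsto s^{n_\mu(D)}$ defines a homomorphism $R\to k[s]$.

The scalar $\epsilon(\Lambda_\mu)$ is the class of a single $\mu$-circle, and it maps to $s$. It is therefore not invertible. Every cointegral is a multiple of $\Lambda_\mu$, so none has counit $1$.

For (2), let $T$ and $T'$ be trisection diagrams of $X$ and $X'$. If $\tau_{\mathcal H}(X)=\tau_{\mathcal H}(X')$, then
$$[T]\,t_1^{a_1}t_2^{a_2}t_3^{a_3}=[T']\,t_1^{b_1}t_2^{b_2}t_3^{b_3}\quad\text{in }\mathcal V$$
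for some $a_i,b_i\ge0$. The two sides are represented by stabilizations of $T$ and $T'$. Theorem 1.1 gives $X\approx X'$. ∎

## 5. Recovering the 4-Manifold

We now prove Theorem 1.1. Every surface diagram determines a 4-manifold with a surface in its boundary. We describe a way to close up such a manifold by compressing the surface, and prove that the result is independent of all choices, up to Gluck twists.

### 5.1. Marked 3-manifolds

A *marked 3-manifold* $(Y,F)$ is a closed 3-manifold $Y$ with a closed surface $F\subset Y$. Neither need be connected. Let $Z$ be $Y$ cut along $F$, so that $\partial Z=F_-\sqcup F_+$. A multicurve $e\subset F$ has two copies $e_\pm\subset F_\pm$.

Let $Y_e$ be the result of surgery on $e$, with the framing given by $F$. Let $F_e\subset Y_e$ be obtained from $F$ by deleting a neighborhood of $e$ and capping off with meridian disks of the new solid tori. Then $Y_e$ cut along $F_e$ is $Z$ with 2-handles attached along $e_-$ and $e_+$.

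We call $(Y,F)$ *isotropic* if the kernel of $H_1(F)\to H_1(Y)$ is isotropic for the intersection form of $F$. We call it *terminal* if $F$ is a union of spheres and each component of $Y$ is a connected sum of copies of $S^1\times S^2$.

**Lemma 5.1.** *If $(Y,F)$ is isotropic, then so is $(Y_e,F_e)$.*

*Proof.* Let $K$ be the kernel, and let $E\subset H_1(F)$ be the span of the components of $e$. Then $H_1(F_e)=E^\perp/E$. A class that dies in $Y_e$ also dies in the trace of the surgery. It is therefore represented by some $x+u\in E^\perp$ with $x\in K$ and $u\in E$. Since $E$ is isotropic, $x\in E^\perp$. For two such classes, $(x+u)\cdot(x'+u')=x\cdot x'=0$. ∎

**Definition 5.2.** A multicurve $e\subset F$ is *admissible* if there is a properly embedded union $A\subset Z$ of disjoint disks and annuli such that
$$A\cap F_-=e_-,\qquad A\cap F_+\subset e_+,$$
and each component of $A$ has exactly one boundary circle on $F_-$.

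A *resolution* of $(Y,F)$ is a finite sequence of surgeries, each along an admissible multicurve of the current pair, that ends at a terminal pair. After pushing the successive multicurves off the caps, we regard their union as a multicurve in $F$.

If $e$ and $b$ are disjoint and $b$ is admissible, then $b$ remains admissible in $(Y_e,F_e)$, with the same surface $A$. The next lemma allows us to ignore spheres and inessential curves.

**Lemma 5.3.**

(a) *Let $\sigma\subset Y$ be a sphere that is disjoint from $F$ or is a component of $F$. Form $(Y',F')$ by cutting along $\sigma$, capping with balls, and discarding $\sigma$. Then a resolution of $(Y',F')$ is a resolution of $(Y,F)$. Conversely, deleting the curves on $\sigma$ turns a resolution of $(Y,F)$ into one of $(Y',F')$.*

(b) *If $b$ is admissible, then so is the union $b^\circ$ of its essential components. Moreover, $(Y_{b^\circ},F_{b^\circ})$ is obtained from $(Y_b,F_b)$ by operations as in (a).*

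*Proof.* For (a), a surface $A$ for $(Y',F')$ can be isotoped off the capping balls, and then serves for $(Y,F)$.

Conversely, take a surface $A$ for $(Y,F)$. If $\sigma$ is disjoint from $F$, compress $A$ along innermost circles of $A\cap\sigma$, and discard the components that miss $F_-$. If $\sigma\subset F$, discard the components that start on $\sigma_-$, and cap off inside the ball those that end on $\sigma_+$. In both cases we obtain a surface as in Definition 5.2 for the curves not on $\sigma$.

After corresponding surgeries, the two pairs are again related by operations of this kind; a surgery on $\sigma$ only splits it into two spheres. These operations preserve being terminal, in both directions. This proves (a).

For (b), discard the components of $A$ that start on inessential curves. Cap off those that end on inessential curves, innermost first, by disks pushed in from $F_+$. Finally, surgery on an inessential curve adds a sphere to the surface, and cutting along that sphere restores the previous pair. ∎

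### 5.2. Closing up

Let $W$ be a 4-manifold with $\partial W=Y$. Let $W_e$ be obtained by attaching 2-handles along $e$ with the surface framing, so that $\partial W_e=Y_e$.

Call $e$ *complete* if $(Y_e,F_e)$ is terminal. In that case, cap each component of $Y_e$ with a 1-handlebody to obtain a closed manifold $\widehat W_e$. It is well defined by the theorem of Laudenbach and Poénaru [LP].

The union of $F$ with the cores of the 2-handles is homotopy equivalent to a union of 3-dimensional handlebodies with balls removed. Choose a basis for the free fundamental group of each component, and represent these elements by disjoint circles in the interior of $W_e$.

**Definition 5.4.** The *value* $X(W;e)$ is the result of surgery on these circles in $\widehat W_e$, with any framings.

**Lemma 5.5.** *The value is well defined up to $\approx$, and has the following properties.*

(a) *If $e$ is complete and $e\subset e^+$, then $e^+$ is complete and has the same value.*

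(b) *Attaching a 3-handle to $W$ along a sphere disjoint from $F$ does not change the value.*

(c) *For any multicurve $b$, there is a manifold $W^b$, obtained from $W_b$ by surgery on interior circles, such that $X(W;b\cup e)\approx X(W^b;e)$ for every complete $e\subset F_b$.*

*Proof.* Homotopic collections of circles in a 4-manifold are isotopic. Changing the framing of a circle changes the result by a Gluck twist on the belt sphere. Any two bases are related by Nielsen moves. Replacing $x_1$ by $x_1x_2$ has no effect, since these circles become homotopic after surgery on $x_2$. So the value is well defined.

In (a), the additional curves lie on spheres. Their 2-handles add boundary summands $S^2\times D^2$, which change neither $\widehat W_e$ nor the free groups.

In (b), the 3-handle together with the new caps is, upside down, a union of 1-handlebodies. Apply [LP].

For (c), the union of $F$ with the cores for $b$ is homotopy equivalent to $F_b$ with one edge attached for each component of $b$. These edges form the dual graph of $b$. Choose a maximal forest in it. For each remaining edge, choose a loop that runs once over that edge and otherwise only over edges of the forest. Together with any basis for $(F_b,e)$, these loops form a basis for $(F,b\cup e)$. Let $W^b$ be the result of surgery on them. ∎

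By Lemmas 5.3 and 5.5(a), we may delete inessential curves from the first step of a resolution without changing its value.

We also need a symmetry of the 3-torus, familiar from the complement of an unknotted torus in $S^4$ [Mon].

**Lemma 5.6.** *Suppose that a component of $Y$ is $S\times S^1$, where $S$ is a torus and $F$ meets this component in $S\times\mathrm{pt}$. Let $c,d\subset S$ be curves that meet once. Then a resolution can begin with $c$ if and only if one can begin with $d$. In that case there are two such resolutions with the same value.*

*Proof.* Surgery on $c$ or on $d$ turns this component into $\#^2(S^1\times S^2)$, and turns $S$ into a sphere. So in both cases the remaining task is to resolve the other components. Use the same resolution of them in both cases.

With $c$, the 3-torus is filled by a 2-handle along $c$, followed by $\natural^2(S^1\times D^3)$, and then we perform surgery on $d$. Place $d$ in a different fiber from $c$. The torus $c\times S^1$, compressed using the 2-handle, is a sphere that meets $d$ once. So $d$ is isotopic to the core of one summand $S^1\times D^3$, and the surgery replaces that summand by $D^2\times S^2$.

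For a suitable framing, the filling therefore consists of 2-handles along $c$ and $d$, in different fibers and with surface framings, followed by $S^1\times D^3$. This description is symmetric in $c$ and $d$. ∎

### 5.3. Uniqueness of the value

**Proposition 5.7.** *Let $(Y,F)$ be isotropic, and suppose that it has a resolution.*

(a) *Every admissible multicurve is the first step of a resolution.*

(b) *For every $W$ with $\partial W=Y$, all resolutions have the same value up to $\approx$.*

*Proof.* We induct on the sum of the squares of the genera of the components of $F$. This number decreases under surgery on a multicurve with an essential component. If it is zero, then $(Y,F)$ is terminal by Lemma 5.3, and the claims follow from Lemma 5.5(a).

Otherwise, it is enough to consider non-empty admissible multicurves whose components are all essential. Call such a multicurve *good* if it is the first step of a resolution. At least one good multicurve $e$ exists.

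By Lemma 5.1, Lemma 5.5(c) and the inductive hypothesis, all resolutions beginning with a good multicurve $b$ have the same value $X_b$. We must show that every admissible $b$ is good, and that $X_b\approx X_e$.

**Step 1: Disjoint multicurves.** Suppose that $b$ is disjoint from $e$. Then $b$ is admissible in $(Y_e,F_e)$. By induction, it begins a resolution of that pair. Since $e$ is admissible in $(Y_b,F_b)$, we may exchange the first two surgeries. The union of all the curves is unchanged. So $b$ is good and $X_b\approx X_e$.

It therefore suffices to join $e$ to $b$ by a chain of admissible multicurves in which consecutive terms are disjoint or are related as in Lemma 5.6.

**Step 2: The compressible case.** Suppose that an essential curve $m\subset F_-$ bounds a disk $E\subset Z$. Such a curve is admissible. Let $A$ be a surface for $b$, transverse to $E$.

Each arc of $A\cap E$ has both ends on $F_-$, so it cuts off a half-disk from its component of $A$. Choose an outermost half-disk. Remove the closed intersection curves inside it by surgery on $E$, and then surger $E$ along the half-disk. This gives two disks. Their boundaries can be pushed off $m$, and each meets $b$ in fewer points than $m$ does. At least one of these boundaries is essential.

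Repeating this joins $m$ to $b$ by a chain of consecutively disjoint admissible multicurves. The same argument joins $m$ to $e$, and Step 1 applies.

**Step 3: The incompressible case.** Now suppose that there is no such curve $m$. By the loop theorem, each component of $F_-$ is $\pi_1$-injective in $Z$. The surfaces $A_e$ and $A_b$ for $e$ and $b$ must consist of annuli. Counting boundary circles gives $\partial A_e=e_-\cup e_+$ and $\partial A_b=b_-\cup b_+$.

Isotope $b$ in $F$ so that it forms no bigons with $e$, carrying along both ends of $A_b$. Make the annuli transverse. By Step 1, we may assume that $e\cap b\neq\emptyset$.

No arc of $A_e\cap A_b$ has both ends on $F_-$. Indeed, such an arc is homotopic, relative to its endpoints, both to an arc of $e_-$ and to an arc of $b_-$. These two arcs would form a null-homotopic loop in $F$. Then lifts of $e$ and $b$ to the universal cover would meet twice, contradicting the absence of bigons [FM, §1.2]. Since $F_-$ and $F_+$ contain equally many endpoints, every arc runs from $F_-$ to $F_+$.

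Let $\Gamma\subset F$ be the union of those components of $e$ that meet $b$ and those components of $b$ that meet $e$. Each annulus starting on $\Gamma$ contains a spanning arc, and so it also ends on $\Gamma$. Closed intersection curves between these annuli bound disks in both of them. We remove such curves by exchanging innermost disks.

The union of these annuli is now a product $\Gamma\times I$. Its regular neighborhood is $S_0\times I$, where $S_0$ is a regular neighborhood of $\Gamma$ in $F$. The product structure defines an orientation-preserving map $h\colon S_0\to S_0$. It is induced by an automorphism of the ribbon graph $\Gamma$, so we may take $h$ to be periodic.

The multicurve $\partial S_0$ is admissible, by means of the annuli $\partial S_0\times I$. It is disjoint from both $e$ and $b$. If it has an essential component, then its essential part joins $e$ to $b$, and we are done by Step 1.

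**Step 4: The closed product case.** It remains to treat the case in which every component of $\partial S_0$ bounds a disk in $F$. These disks lie outside $S_0$, because the curves in $\Gamma$ are essential. Adding them to $S_0$ gives a union $\widehat S$ of components of $F$, each of positive genus. The map $h$ extends to a periodic map of $\widehat S$.

Each annulus of $\partial S_0\times I$, together with the disks at its two ends, gives a sphere in $Z$. Push these spheres into the interior and cut along them. By Lemmas 5.3(a) and 5.5(b), this affects neither resolutions nor values. It also preserves isotropy. So we may assume that the mapping torus of $h$ is a union of components of $Y$, meeting $F$ in $\widehat S$.

The kernel of $H_1(\widehat S)\to H_1(Y)$ is then the image of $h_*-1$. As $h_*$ is symplectic and of finite order, this image is a symplectic subspace. It is also isotropic, so it is zero. Hence $h$ acts trivially on homology, and in particular preserves each component of $\widehat S$. A periodic map of a closed surface that acts trivially on homology is isotopic to the identity [FM, §6.4]. So the mapping torus is $\widehat S\times S^1$.

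Choose a component $S$ of $\widehat S$. Every curve in $S$ is admissible, and $S$ contains a component of $e$ and a component of $b$. By Step 1, it suffices to join parallel copies of these two components.

If $S$ has genus at least two, any two essential curves are joined by a chain of consecutively disjoint essential curves [FM, §4.1], and Step 1 applies. If $S$ is a torus, they are joined by a chain of curves that consecutively meet once, and Lemma 5.6 applies. ∎

### 5.4. Proof of Theorem 1.1

Let $D=(\Sigma;\alpha,\beta,\kappa)$ be a surface diagram. Fix points $z_\alpha,z_\beta,z_\kappa\in\partial D^2$, in the cyclic order used to build a 4-manifold from a trisection diagram. Form $W(D)$ from $\Sigma\times D^2$ by attaching 2-handles along each $\mu\times\{z_\mu\}$, with the surface framing.

Let $Y(D)=\partial W(D)$. Let $F(D)\subset Y(D)$ be the surface $\Sigma\times\{z_\alpha\}$ compressed along $\alpha$, and let $n(D)$ be its number of components.

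Equivalently, $W(D)$ is obtained by attaching three thickened compression bodies to $\Sigma\times D^2$. So the pair $(W(D),F(D))$ is unchanged, up to diffeomorphism, by isotopies and handle slides.

If $(Y(D),F(D))$ is isotropic and has a resolution $e$, we define
$$X(D)=X(W(D);e)\ \#\ (n(D)-1)(S^1\times S^3).$$
By Proposition 5.7, this is well defined up to $\approx$.

**Step 1: Trisection diagrams.** Let $T$ be a trisection diagram of $X$. Then $F(T)$ is one sphere. The manifold $X$ is obtained from $W(T)$ by attaching three 3-handles and then three 1-handlebodies. So the pair is terminal, and $X(T)=X$.

**Step 2: Isotropy.** Let $V$ be the rational vector space with the curves of $D$ as a basis, equipped with the form given by intersection numbers. Let $V_\alpha$ be the span of the $\alpha$-curves. Consider the condition that the form vanishes on $V_\alpha^\perp$.

Isotopies and tubes do not change the form, and handle slides only change the basis within a color. So the condition depends only on $[D]$. It holds for a trisection diagram, because there the $\alpha$-curves span a Lagrangian subspace of $H_1(\Sigma)$.

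Now $H_1(W(D))$ is the quotient of $H_1(\Sigma)$ by all the curves. Hence the kernel of $H_1(F(D))\to H_1(W(D))$ is the image of $V_\alpha^\perp$. It contains the kernel of $H_1(F(D))\to H_1(Y(D))$. Thus $(Y(D),F(D))$ is isotropic whenever $D$ is virtually equivalent to a trisection diagram.

**Step 3: Tubes.** Let $D$ be such a diagram, and let $D'$ be obtained by adding a tube at disks $P,Q\subset\Sigma$. Let $c$ be the meridian of the tube. Since $c$ misses all the curves, the torus $c\times\partial D^2$ lies in $Y(D')$. It meets $F(D')$ in $c$, so $c$ is admissible.

In $W(D')_c$, the solid torus $c\times D^2$ and the middle slice of the new 2-handle form a properly embedded 3-ball $B$, disjoint from $F(D')_c$. Cutting along $B$ gives $W(D)$ with two boundary half-balls removed. These are $P\times U$ and $Q\times U$, where $U$ is the complement in $D^2$ of a small neighborhood of $z_\alpha$. Therefore
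$$(W(D')_c,\ F(D')_c)\cong(W(D)\cup\text{1-handle},\ F(D)),$$
where the feet of the 1-handle miss $F(D)$.

If $e$ is a resolution for $D$, then $c$ followed by $e$ is a resolution for $D'$, by Lemma 5.3(a). Conversely, if $D'$ has a resolution, then it has one beginning with $c$, by Proposition 5.7(a). Lemma 5.3(a) then gives a resolution for $D$.

We compare the values of $e$ and $c\cup e$. The 1-handle adds a summand $S^1\times S^3$ to the closed-up manifold. There are two cases.

- If $P$ and $Q$ lie in different components of $F(D)$, no further circle is surgered, and $n(D')=n(D)-1$.
- If they lie in the same component, then $n(D')=n(D)$, and one further circle is surgered. This circle meets $B$ once. The surgery therefore removes the new summand $S^1\times S^3$.

In both cases $X(D')\approx X(D)$.

Finally, let $T$ and $T'$ be virtually equivalent trisection diagrams of $X$ and $X'$. By Steps 2 and 3, $X(D)$ is defined and constant up to $\approx$ along any sequence of moves from $T$ to $T'$. Step 1 gives $X\approx X'$. ∎

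## 6. Exotic Pairs

A Gluck twist changes the framing of a circle surgery. Sweeping the circle across a sphere of odd self-intersection also changes its framing. This gives the standard fact [GS, §5.2] that
$$X\approx X'\ \Longrightarrow\ X\#\mathbb{CP}^2\cong X'\#\mathbb{CP}^2\ \text{ and }\ X\#\overline{\mathbb{CP}}^2\cong X'\#\overline{\mathbb{CP}}^2.\tag{6.1}$$

*Proof of Corollary 1.3.* The first claim follows from Theorem 1.2 and (6.1).

For the second, let $E(2)_p$ be the logarithmic transform of the K3 surface of odd multiplicity $p\ge1$. It is homeomorphic to K3, has simple type, and has exactly $p$ Seiberg–Witten basic classes [GS, §3.3]. By the blow-up formula [GS, §2.4], $E(2)_p\#\overline{\mathbb{CP}}^2$ has exactly $2p$ basic classes. These blow-ups are pairwise non-diffeomorphic, so the values $\tau_{\mathcal H}(E(2)_p)$ are pairwise distinct. ∎

*Proof of Corollary 1.4.* Let $u\in\mathcal V$ be the class of the genus one trisection diagram of $\overline{\mathbb{CP}}^2$. Apply Proposition 4.1 with $R=k[\mathcal M[u^{-1}]]$ to obtain $\mathcal H'$.

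The invariant $\tau_{\mathcal H'}$ is multiplicative, and is invertible on $\overline{\mathbb{CP}}^2$. So manifolds that become diffeomorphic after $n$ blow-ups have equal invariants.

Conversely, suppose that $\tau_{\mathcal H'}(X)=\tau_{\mathcal H'}(X')$. Then for some $n$, suitably stabilized trisection diagrams of $X\#n\overline{\mathbb{CP}}^2$ and $X'\#n\overline{\mathbb{CP}}^2$ are virtually equivalent. By Theorem 1.1 and (6.1), these manifolds become diffeomorphic after one more blow-up. ∎

**Remark 6.1.** By Wall's theorem, $E(2)_1$ and $E(2)_3$ become diffeomorphic after summing with enough copies of $S^2\times S^2$. So the non-zero element $\tau_{\mathcal H}(E(2)_1)-\tau_{\mathcal H}(E(2)_3)$ is annihilated by a power of $\tau_{\mathcal H}(S^2\times S^2)$. A multiplicative invariant that separates this pair must behave in this way, as noted in [CCC2].
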